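# Convergence of the linear δ-expansion for disordered systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the linear $\delta$-expansion (LDE) converges for noninteracting electrons in a Gaussian random potential, in every dimension, in infinite volume and at any disorder strength. When the energy in the trial action is shifted by $i\Gamma$, the order-$N$ approximant equals the time integral of the exact averaged propagator, cut off at time $N/\Gamma$, up to an error independent of the volume. For one-dimensional white noise, which Blencowe and Korte treated to second order, we find the leading error at large order. We also show that at every energy the principle of minimal sensitivity has solutions with error $O(e^{-1.1N^{1/3}})$. In any dimension, the averaged Green function at complex energy is obtained with error $O(e^{-c\sqrt N})$ on the lattice and $O(e^{-cN^{1/3}})$ in the continuum. The density of states of the Anderson model is obtained at almost every real energy. Finally, we give a $\delta$-modification for the conductance which involves only ordinary diagrams. It converges to the Kubo conductivity at finite broadening and to the mean Landauer conductance of any finite lattice sample.

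## I. Introduction

The Feynman diagrams of an interacting field theory can be written down to any order, but their sum seldom exists. Their number grows factorially, and effects smaller than every power of the coupling leave no trace in any one of them. One would like to rearrange the same diagrams into a sequence which converges, at strong as well as at weak coupling.

The linear $\delta$-expansion (LDE) is a widely used rearrangement of this kind. Given an action $S$, one chooses a Gaussian action $S_0$ with a free parameter $\Omega$ and forms

$$S_\delta=(1-\delta)S_0+\delta S. \tag{1}$$

The Taylor series in $\delta$ of a Green function is truncated at order $N$ and evaluated at $\delta=1$, giving an approximant $G_N(\Omega)$. The parameter is either scaled with $N$ or determined by the principle of minimal sensitivity (PMS) [1],

$$\partial G_N/\partial\Omega=0. \tag{2}$$

Convergence is known for zero-dimensional integrals [2] and for the anharmonic oscillator [3,4]. Guida, Konishi and Suzuki [4], developing the work of Seznec and Zinn-Justin [5], gave general sufficient conditions and discussed how the PMS confines $\Omega$ to the convergent range. Their conditions require analyticity in a cut coupling plane and knowledge of the discontinuity, which are rarely available beyond quantum mechanics. More recent convergent schemes combine a variational parameter with a non-Gaussian starting point [6] or with the loop vertex expansion of matrix models [7]. We know of no proof for the LDE itself, at arbitrary coupling, in an infinite system of two or more dimensions.

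Blencowe and Korte [8] applied the LDE to the supersymmetric $\phi^4$ theory which represents an electron in a random potential. They computed the one-dimensional density of states through second order and found that it improves on the self-consistent Born approximation. Their evidence for convergence was numerical, and they left higher dimensions and correlated disorder for future work. For the conductance, their $\delta$-modification placed a step function of the fields inside the path integral, and the terms could be evaluated only in zero dimensions.

In this paper we prove convergence for each of these problems. We take $\Omega$ to be the energy plus a large imaginary part. Such a shift, compensated by counterterms, has been used as a numerical regulator for real-frequency diagrams [9]. We show that, when scaled with the order, it acts as a sharp cutoff in time. Unitarity then supplies the estimates, and no large-order information is needed in $d\ge2$.

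In Sec. II we derive the cutoff estimate, together with a way of passing from scaled values of $\Omega$ to exact solutions of Eq. (2). Section III treats the density of states, first for a zero-dimensional model and one-dimensional white noise, and then for lattice and continuum systems of any dimension. The conductance is treated in Sec. IV. In the conclusion we describe what remains open.

## II. The δ-expansion as a cutoff in time

We use units $\hbar=2m=1$. An overline denotes the disorder average, and $C$ denotes absolute constants. Let $H=H_0+V$, with $V$ a centered Gaussian potential, and let

$$G(z)=\overline{(z-H)^{-1}},\qquad z=E+i\eta,\quad \eta\ge0,$$

where the boundary value is meant if $\eta=0$. The $\delta$-modification of Ref. [8] is

$$G_\delta=\overline{\left[\Omega+\delta(z-\Omega)-H_0-\delta^{1/2}V\right]^{-1}}. \tag{3}$$

If $g_k(\Omega)$ is the sum of the ordinary diagrams with $k$ impurity lines at energy $\Omega$, then

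$$G_N(\Omega)=\sum_{j+k\le N}\frac{(z-\Omega)^j}{j!}\,g_k^{(j)}(\Omega). \tag{4}$$

We set

$$\Omega=z+i\Gamma,\qquad T=N/\Gamma,\qquad \Gamma>0, \tag{5}$$

and introduce the averaged propagator

$$F(t,\delta)=\overline{e^{-it(H_0+\delta^{1/2}V)}}=\sum_k\delta^kF_k(t). \tag{6}$$

In the models below $F$ is entire in $\delta$, and $g_k(\Omega)=-i\int_0^\infty e^{i\Omega t}F_k(t)\,dt$. Equation (4) therefore has the form

$$Q_N=\int_0^\infty f_N(t)\,dt,\qquad f_N(t)=\sum_{n=0}^N[\delta^n]\left\{e^{-\Gamma t(1-\delta)}f(t,\delta)\right\}, \tag{7}$$

with $f=-ie^{izt}F$. Here $[\delta^n]$ extracts a Taylor coefficient.

If $f$ did not depend on $\delta$, then $f_N$ would be $f$ times the probability that a Poisson variable of mean $\Gamma t$ is at most $N$. This is a step at $t=T$, of relative width $N^{-1/2}$. We now show that the step survives the dependence on $\delta$, for any scalar or operator function $f$ which is entire in $\delta$ and does not grow too fast.

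For $u>0$ and $|\theta|\le\pi$, put

$$t=uT,\qquad \delta=e^{i\theta}/u,\qquad s=|\sin(\theta/2)|,\qquad D=|u-1|+us. \tag{8}$$

Note that $D\ge s\ge|\theta|/\pi$. Our assumption is that, for all $u$ and $\theta$,

$$\|f(t,\delta)\|\le M\,(u^{-1/2}+u)\exp\!\left(LD+\tfrac18Nus^2\right),\qquad 0\le L\le N/24. \tag{9}$$

Write $h(\delta)=e^{-\Gamma t(1-\delta)}f(t,\delta)$, so that $f_N=[\delta^N]\{h/(1-\delta)\}$. As in the oscillator proofs [3,4] we use Cauchy's formula, but we choose a different circle for each time. The circle $|\delta|=1/u$ encloses the pole at $\delta=1$ exactly when $t<T$. Thus, for $t\ne T$,

$$f_N(t)-\mathbf 1_{t<T}\,f(t,1)=\frac1{2\pi}\int_{-\pi}^{\pi}\frac{\delta^{-N}h(\delta)}{1-\delta}\,d\theta. \tag{10}$$

Let $y=|\sqrt u-1|$. Since $\ln u\le2(\sqrt u-1)$,

$$\left|\delta^{-N}e^{-\Gamma t(1-\delta)}\right|=e^{-N(u-1-\ln u)-2Ns^2}\le e^{-Ny^2-2Ns^2}.$$

Using $|u-1|\le2y+y^2$ and $u\le2+2y^2$, we also have

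$$LD+\tfrac18Nus^2\le2L(y+s)+3Ly^2+\tfrac14N(y^2+s^2)\le\tfrac12Ny^2+Ns^2+10L^2/N.$$

It follows that

$$\|\delta^{-N}h(\delta)\|\le M\,(u^{-1/2}+u)\,e^{10L^2/N}\,e^{-Ny^2/2-Ns^2}. \tag{11}$$

The denominator in Eq. (10) satisfies

$$|1-\delta|^2=\frac{(u-1)^2+4us^2}{u^2}\ge4u^{-3/2}|u-1|\,s.$$

The integrals over $\theta$ and $u$ now factorize. Each is a Gaussian integral of width $N^{-1/2}$ with an inverse square-root singularity at its center, and so is $O(N^{-1/4})$. With $dt=T\,du$, we obtain the cutoff estimate

$$\left\|Q_N-\int_0^Tf(t,1)\,dt\right\|\le C\,\frac{MT}{\sqrt N}\,e^{10L^2/N}. \tag{12}$$

Differentiating with respect to $\Gamma$ multiplies $h$ by $-t(1-\delta)$, so that $\Gamma\partial_\Gamma f_N=-Nu\,[\delta^N]h$. There is now no pole, and each integral of Eq. (11) is $O(N^{-1/2})$. Hence

$$\|\Gamma\,\partial_\Gamma Q_N\|\le C\,MT\,e^{10L^2/N}. \tag{13}$$

We next derive a bound of the type (9) which does not involve the volume. Suppose first that $V=\sum_a\xi_av_a$ is a finite sum, where the $\xi_a$ are independent standard Gaussians and the $v_a$ are Hermitian operators with $\sum_av_a^2\le\sigma^2$. Let $K$ be either a self-adjoint operator or a matrix with $i(K-K^\dagger)\ge0$. For a bounded operator $B$ and $t_1+t_2=t$, define

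$$U(t)=e^{-it(K+\delta^{1/2}V)},\qquad \tilde U(t)=e^{it(K^\dagger+\delta^{1/2}V)},\qquad X(\delta)=\overline{U(t_1)\,B\,\tilde U(t_2)}. \tag{14}$$

For $\delta\ge0$, both $U$ and $\tilde U$ are contractions.

The Dyson series about $\delta=0$ is known to converge after averaging (see, e.g., Ref. [10]). We expand instead about an arbitrary $\delta_0\ge0$. If $V'$ is an independent copy of $V$ and $b\ge0$, then $(\delta_0+b)^{1/2}V$ has the same law as $\delta_0^{1/2}V+b^{1/2}V'$. We expand in $V'$ only and apply Wick's theorem. The coefficient of $b^k$ consists of $(2k-1)!!$ pairings, integrated over time simplices of total volume $t^{2k}/(2k)!$.

Each pairing has norm at most $\|B\|\sigma^{2k}$, by an argument familiar from noncommutative Khintchine inequalities [11]. Read from right to left, an impurity line is opened by the map $\psi\mapsto(v_a\psi)_a$ into an extra tensor factor, and is closed by the adjoint map. Both maps have norm at most $\sigma$, and the intervening propagators are contractions.

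The coefficient of $b^k$ thus has norm at most $\|B\|(\sigma^2t^2/2)^k/k!$. Consequently $X$ is entire, and $\|X(\delta_0+b)\|\le\|B\|e^{\sigma^2t^2|b|/2}$ for all complex $b$. We choose $\delta_0=|\delta|$, so that $|b|=2s/u$, and find

$$\|X(\delta)\|\le\|B\|\,e^{\sigma^2T^2us}. \tag{15}$$

The same proof applies when both factors are $U$, or both are $\tilde U$. Taking $t_2=0$ and $B=1$ gives a bound on $F$.

Equation (15) extends to any lattice potential with $\overline{V_x^2}\le\sigma^2$, and to any stationary continuum potential with continuous covariance and variance $\sigma^2$. Such a potential is a local mean-square limit of finite sums with the same $\sigma$. Almost surely, $H$ is essentially self-adjoint on compactly supported test functions (for the continuum see Ref. [12]). Along a subsequence, the propagators therefore converge strongly for $\delta\ge0$. By Vitali's theorem the matrix elements of $X$ converge for all $\delta$, as do their Taylor coefficients, and the bound persists.

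Finally we consider the PMS. Equation (13) will show that $G_N$ is nearly stationary, and we wish to conclude that a nearby value is exactly stationary. We borrow the argument of Smale's mean value theorem for polynomials [13]. Let $p(w)$ be a rational function which vanishes at one of the two points $a,\infty$ and is infinite at the other. Suppose that at some point $w_0$

$$\varepsilon\equiv4\,|w_0-a|\,|p'(w_0)|<|p(w_0)|<\infty. \tag{16}$$

*Then there is a point $w_*\neq a,\infty$ with $p'(w_*)=0$ and $|p(w_*)-p(w_0)|\le\varepsilon$.*

Indeed, if there were none, some disc about $p(w_0)$ of radius $r$, with $\varepsilon<r<|p(w_0)|$, would contain no critical value of $p$. The local inverse of $p$ would extend to a univalent function on this disc, omitting $a$ and $\infty$. By Koebe's one-quarter theorem its image would contain the disc about $w_0$ of radius $r/(4|p'(w_0)|)>|w_0-a|$. This disc contains $a$, a contradiction.

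## III. The density of states

A zero-dimensional model shows what range of $\Gamma$ to expect. Take a single site, with $H_0=0$ and variance $\sigma^2$. At fixed $\Gamma$, the approximant is a rational function of $z$. Its only pole, at $z=-i\Gamma$, has order $2N+1$ and leading coefficient $(2N-1)!!\,\sigma^{2N}$. Applying the maximum principle in the lower half-plane to $G_N[(z+i\Gamma)/(z-i\Gamma)]^{2N+1}$, we find

$$\sup_E|G_N|\ge\frac{(2N-1)!!\,\sigma^{2N}}{(2\Gamma)^{2N+1}}. \tag{17}$$

This diverges if $\Gamma\le0.4\,\sigma\sqrt N$. On the other hand, if $\Gamma$ is proportional to $N$, then by Eq. (12) the approximants tend to a truncated time integral. For potentials of finite variance, the widest range one can hope for is therefore $\sqrt N\lesssim\Gamma\ll N$.

We now turn to the model of Ref. [8], with $H_0=-d^2/dx^2$ and $\overline{V(x)V(x')}=\lambda\,\delta(x-x')$. Here $G$ and $F$ denote diagonal kernel elements. By rescaling lengths we may set $\lambda=2$.

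The Feynman–Kac formula gives

$$\overline{\langle x|e^{-\beta H}|x\rangle}=(4\pi\beta)^{-1/2}\,\mathbb E\exp\int\ell(x')^2\,dx',$$

where $\ell$ is the occupation density of a Brownian bridge of duration $\beta$ with generator $d^2/dx^2$. For a standard bridge, the integral of the squared local time has the law of $2\mathcal A$, where $\mathcal A$ is the area under a standard Brownian excursion [14]. By scaling, $\int\ell^2$ has the law of $\sqrt2\,\beta^{3/2}\mathcal A$. The diagrams $g_k$ are Laplace transforms of the terms in the expansion of this formula. Rotating the contour to $\beta=it$ in each term, we get

$$F(t,\delta)=(4\pi it)^{-1/2}\psi(\zeta),\qquad \psi(\zeta)=\mathbb E\,e^{-\zeta\mathcal A},\qquad \zeta=\sqrt2\,e^{-i\pi/4}\,\delta\,t^{3/2}. \tag{18}$$

We need two known properties of $\mathcal A$ (Eqs. (80) and (95) of Ref. [15]). If $-a_1>-a_2>\cdots$ are the zeros of the Airy function, then

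$$\psi(\zeta)=\sqrt{2\pi}\,\zeta\sum_k e^{-2^{-1/3}a_k\zeta^{2/3}},\qquad\quad -\ln{\rm Prob}(\mathcal A>x)\sim6x^2\quad(x\to\infty). \tag{19}$$

The series is valid for $\zeta>0$, and hence for $|\arg\zeta|<3\pi/4$. It gives $F(t,1)=-it\sum_ke^{-iz_kt}$, with $z_k=a_ke^{-2\pi i/3}$. Therefore

$$-i\int_0^\infty e^{izt}F(t,1)\,dt=\sum_k\frac1{(z-z_k)^2}=-\frac{d^2}{dz^2}\ln{\rm Ai}(e^{-i\pi/3}z). \tag{20}$$

This is the exact Green function [16]. It does not vanish on the real axis, since the density of states

$$\rho(E)=\pi^{-2}\frac{d}{dE}\left[{\rm Ai}^2(-E)+{\rm Bi}^2(-E)\right]^{-1}$$

is strictly positive.

It remains to check Eq. (9). Let $1\le T\le(N/6)^{1/3}$ and $\mu=\sqrt3\,a_1/2=2.02\ldots$, and note that $|\zeta|^2=2T^3u$.

Suppose first that $|\theta|\le\pi/4$, so that ${\rm Re}\,\zeta\ge0$. We use the series for $|\zeta|\ge1$, and the bound $|\psi|\le1$ for $|\zeta|\le1$, to obtain

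$$|\psi(\zeta)|\le C(1+|\zeta|)\exp\left[-a_1Tu^{1/3}\cos\left(\tfrac23\theta-\tfrac\pi6\right)\right]\le C(1+|\zeta|)\,e^{-\mu T+4a_1TD}. \tag{21}$$

The second step follows from $u^{1/3}\ge1-D$ and $\cos(\frac23\theta-\frac\pi6)\ge\frac{\sqrt3}2-3D$.

If $|\theta|\ge\pi/4$, then $s^2>1/7$. The tail estimate in Eq. (19) gives

$$|\psi(\zeta)|\le Ce^{|\zeta|^2/20}\le Ce^{Nu/60}\le Ce^{Nus^2/8},$$

while $4a_1TD\ge\mu T$.

In both cases, for $N$ large, Eq. (9) holds with $M=CTe^{-\mu T}$ and $L=4a_1T$. The quantity $L^2/N$ is bounded. We apply Eq. (12), and integrate the series for $F(t,1)$ from $T$ to $\infty$. This gives, uniformly in real $E$,

$$G(E)-G_N(E+i\Gamma)=-\frac{iT}{E-z_1}\,e^{i(E-z_1)T}+O\!\left[\left(1+\frac{T^2}{\sqrt N}\right)e^{-\mu T}\right]. \tag{22}$$

The first term has modulus $Te^{-\mu T}/|E-z_1|$, and at fixed $E$ it dominates as $T\to\infty$. It is largest at $E=-a_1/2$, in the tail of the density of states, which is where Ref. [8] observed the slowest convergence.

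To solve the PMS condition, put $w=(-\Omega)^{-1/2}$. Since $g_k\propto w^{3k+1}$, Eq. (4) is a combination of the terms $(1+Ew^2)^jw^{3k+1}$. It is a polynomial of degree $3N+1$ which vanishes at $w=0$. Its $3N$ stationary points correspond to the three and six solutions found in Ref. [8] for $N=1$ and $2$.

For $E$ in a bounded interval, Eq. (13) gives $|w\,dG_N/dw|=O(T^2e^{-\mu T})$ at $\Omega=E+i\Gamma$. Since $G(E)\ne0$, condition (16) holds with $a=0$ for all large $N$. Taking $T=(N/6)^{1/3}$ and noting that $\mu/6^{1/3}>1.11$, we arrive at our first result.

**Result 1.** *For one-dimensional white noise, in units with $\lambda=2$, put $\Omega_0=E+i\,6^{1/3}N^{2/3}$. Let $\Omega_N$ be the solution of the PMS condition for which $G_N(\Omega_N)$ is closest to $G_N(\Omega_0)$. Then*

$$G_N(\Omega)-G(E)=O\!\left(e^{-1.1N^{1/3}}\right). \tag{23}$$

*This holds uniformly on the real axis for $\Omega=\Omega_0$, and uniformly on bounded energy intervals for $\Omega=\Omega_N$.*

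The rule for choosing $\Omega_N$ uses only the polynomial $G_N$, and not the exact solution.

Consider next a finite or infinite subset of $\mathbb Z^d$. Let $H_0$ be Hermitian with $\sum_y|H_0(x,y)|\le W$ for all $x$, and let $\overline{V_x^2}\le\sigma^2$, with arbitrary correlations. Here we can improve on Eq. (15).

We expand the propagator in powers of $H_0$. A path which spends times $\tau_0,\ldots,\tau_n$ at the sites $x_0,\ldots,x_n$ acquires, on averaging, the factor $e^{-\delta q/2}$, where

$$q=\overline{\Big(\sum_j\tau_jV_{x_j}\Big)^2},\qquad 0\le q\le\sigma^2t^2.$$

The remaining sum over $n$-step paths, taken in absolute value, has norm at most $(Wt)^n/n!$. Hence

$$\|F(t,\delta)\|\le\exp\left[Wt+\tfrac12\sigma^2t^2\max(0,-{\rm Re}\,\delta)\right]. \tag{24}$$

For $\delta\ge0$, unitarity gives $\|F\|\le1$. In the first quadrant, the function $F(t,\delta)\,\delta^{2iWt/\pi}$ is thus bounded, and has norm at most one on both boundary rays. By the Phragmén–Lindelöf principle, $\|F\|\le e^{2Wt|\theta|/\pi}$ there. The fourth quadrant is treated likewise. We combine this with Eq. (24) for $|\theta|\ge\pi/2$, and use $-\cos\theta\le s^2$, to find for all $\theta$

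$$\|F(t,\delta)\|\le\exp\left(2WTus+\tfrac12\sigma^2T^2us^2\right). \tag{25}$$

We also have $|e^{izt}|\le e^{-\eta T+\eta T|u-1|}$. Put $\Lambda=\max(\eta,2W)$, and suppose that $\Gamma\ge\max(2\sigma\sqrt N,24\Lambda)$. Then Eq. (9) holds with $M=e^{-\eta T}$ and $L=\Lambda T$, and so

$$\left\|G_N+i\int_0^Te^{izt}F(t,1)\,dt\right\|\le C_1\frac{\sqrt N}{\Gamma}\,e^{-\eta T},\qquad C_1=Ce^{3\Lambda^2/\sigma^2}. \tag{26}$$

For $\eta>0$, the integral from $T$ to $\infty$ has norm at most $e^{-\eta T}/\eta$.

For real energies we specialize to the Anderson model, in which $H_0$ is translation invariant on $\mathbb Z^d$ and the $V_x$ are independent with variance $\sigma^2>0$. Then $\langle0|F(t,1)|0\rangle=\int e^{-iEt}\rho(E)\,dE$. The LDE density of states $\rho_N=-\pi^{-1}{\rm Im}\langle0|G_N|0\rangle$ therefore satisfies

$$\sup_E\left|\rho_N(E)-\int\frac{\sin T(E-E')}{\pi(E-E')}\,\rho(E')\,dE'\right|\le C_1\frac{\sqrt N}{\Gamma}. \tag{27}$$

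For $\sqrt N\ll\Gamma\ll N$, the LDE thus converges at exactly those energies at which the corresponding partial Fourier integrals of $\rho$ converge. Wegner's estimate [17] states that $\rho\le(2\pi\sigma^2)^{-1/2}$, so that $\rho\in L^1\cap L^2$. Its partial Fourier integrals then converge to $\rho$ in $L^2$, at every point of Hölder continuity, and, by Carleson's theorem [18], almost everywhere.

At strong disorder, where $\rho$ is known to be analytic [19], we also obtain a uniform rate. An $n$-step path visits at most $n+1$ sites, so that $q\ge\sigma^2t^2/(n+1)$. Using $x^2/[2(n+1)]\ge x-(n+1)/2$ and summing over $n$, we find for ${\rm Re}\,\delta\ge0$

$$\|F(t,\delta)\|\le\sqrt e\,\exp\left(\sqrt e\,Wt-\sigma t\sqrt{{\rm Re}\,\delta}\right). \tag{28}$$

Suppose that $\kappa=\sigma-\sqrt e\,W$ is positive, and take $\Gamma=2\sigma\sqrt N$. Since $t\le T(1+D)$ and $t\sqrt{{\rm Re}\,\delta}\ge T(1-3D)$, the exponent in Eq. (28) is at most $-\kappa T+4\sigma TD$. For ${\rm Re}\,\delta<0$ we have $D>1/\sqrt2$, and the term $Wt$ in Eq. (24) obeys the same bound. For large $N$, Eq. (9) therefore holds with $M=\sqrt e\,e^{-\kappa T}$ and $L=2\sqrt N$. By Eq. (28), the integral from $T$ to $\infty$ is also $O(e^{-\kappa T})$.

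**Result 2.** *On a lattice of any dimension and size, and for any $\sigma>0$, the choice $\Gamma=2\sigma\sqrt N$ gives*

$$\|G_N-G(z)\|=O\!\left(e^{-\eta\sqrt N/(2\sigma)}\right),\qquad\eta>0,$$

*with constants depending only on $\eta$, $\sigma$ and $W$. For the Anderson model, and any sequence with $\sqrt N\ll\Gamma\ll N$, we have $\rho_N(E)\to\rho(E)$ for almost every real $E$. Convergence also holds at every point where $\rho$ is Hölder continuous, and in $L^2$ on bounded intervals. If $\sigma>\sqrt e\,W$ and $\Gamma=2\sigma\sqrt N$, the error is $O(e^{-\kappa\sqrt N/(2\sigma)})$ uniformly on the real axis.*

The zero-dimensional model is the case $W=0$. By Eq. (17), the scale $\sigma\sqrt N$ cannot be lowered by more than a constant factor in this generality.

The PMS can again be satisfied exactly. On a finite lattice, $\langle x|G_N|x\rangle$ is rational in $\Omega$, vanishes at infinity, and has its poles in $[-W,W]$. For $\eta>0$, Jensen's inequality shows that its limit has modulus at least $\eta/[(|z|+W)^2+\sigma^2]$. Equations (13) and (16), with $a$ one of the poles, then give PMS solutions with error $O(Te^{-\eta T})$, uniformly in the size of the lattice.

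We come finally to the continuum in $d$ dimensions. Let $H_0=-\nabla^2$, and let $V$ be stationary with continuous covariance and variance $\sigma^2$. By Eq. (15), we may take $M=e^{-\eta T}$ and $L=\max(\eta T,\sigma^2T^2)$. Provided $L\le N/24$,

$$\left\|G_N+i\int_0^Te^{izt}F(t,1)\,dt\right\|\le C\frac{T}{\sqrt N}\,e^{-\eta T+10L^2/N}. \tag{29}$$

For fixed $\eta>0$, the choice $T=[\eta N/(20\sigma^4)]^{1/3}$ makes the exponent equal to $-\eta T/2$ at large $N$.

For $\eta=0$ and $T\le N^{1/4}/\sigma$, the analogue of Eq. (27) holds for the averaged spectral measure of any normalized state. One can avoid all assumptions on that measure by keeping a small broadening. With $\eta=N^{-1/8}$ and $T=N^{1/4}/\sigma$, Eq. (29) gives $\|G_N-G(E+i\eta)\|\to0$. By Fatou's theorem, each matrix element of $G$ has a boundary value at almost every $E$, and the approximants converge to it.

Equation (29) depends on the disorder only through $\sigma$, and is uniform in $E$. This allows us to treat white noise in $d=2$ and $3$. Let $V_a$ be white noise smoothed on a length $a$ by an even, smooth, compactly supported kernel. Hsu and Labbé [20] proved that, for suitable constants $c_a$, the operators $-\nabla^2+V_a+c_a$ on $\mathbb R^d$ converge as $a\to0$ to a self-adjoint operator $H$, in probability and in the strong resolvent sense. The resolvents are bounded by $1/\eta$, so their averages converge strongly.

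We include $c_a$ in $H_0$, and let $a$ decrease with the order so that $\sigma=N^{1/8}$. With $T=N^{1/8}$ we have $L=\sqrt N$ for large $N$. The approximant then differs from the averaged Green function of the smoothed model by $O(e^{-\eta N^{1/8}})$.

**Result 3.** *For a stationary Gaussian potential on $\mathbb R^d$ with continuous covariance, and for every $\eta>0$, the LDE converges in operator norm with error $O(e^{-cN^{1/3}})$. With $\eta=N^{-1/8}$, each matrix element converges to its boundary value at almost every real energy. For white noise in $d=2,3$, the LDE with the above order-dependent smoothing converges strongly to the renormalized averaged Green function for every $\eta>0$.*

## IV. The conductance

The conductance involves the product of a retarded and an advanced Green function, and hence two superfields. In Ref. [8] the variational parameter multiplies the indefinite form $\Phi_1^\dagger\Phi_1-\Phi_2^\dagger\Phi_2$. A large imaginary part then makes one of the two Gaussian integrals diverge, which is why a step function was needed.

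We attach the parameter instead to the positive form $\Phi_1^\dagger\Phi_1+\Phi_2^\dagger\Phi_2$. That is, we take $S_0$ to be the disorder-free action with broadening $\eta+\Gamma$. Equation (1) then leads to

$$\Pi_\delta=\overline{\left[z+i\Gamma(1-\delta)-K-\delta^{1/2}V\right]^{-1}B\left[z^*-i\Gamma(1-\delta)-K^\dagger-\delta^{1/2}V\right]^{-1}}, \tag{30}$$

where $K=H_0$ for a closed system. Every term in the expansion is an ordinary impurity diagram with counterterm insertions.

The two time integrals enter the $\delta$-modification through the total time $t=t_1+t_2$. The order-$N$ approximant therefore has the form (7), with

$$f(t,\delta)=e^{-\eta t}\int_0^tdt_1\,e^{iE(t_1-t_2)}\,\overline{U(t_1)\,B\,\tilde U(t_2)}. \tag{31}$$

By Eq. (15), condition (9) holds with $M=\|B\|Te^{-\eta T}$ and $L=\max(\eta T,\sigma^2T^2)$, provided $L\le N/24$. For $\eta>0$ and $T=[\eta N/(20\sigma^4)]^{1/3}$, the total error is $O(Te^{-\eta T/2})$, uniformly in the volume. Products of two retarded or two advanced functions are treated in the same way.

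This covers the zero-dimensional conductance model of Ref. [8]. It also covers the Kubo conductivity of an infinite lattice with finite-range hopping. The latter is proportional to the average of

$$\langle0|\,v\,{\rm Im}(z-H)^{-1}\,v\,{\rm Im}(z-H)^{-1}|0\rangle,$$

where the velocity $v$ is a bounded operator.

For a sample attached to leads we can set $\eta=0$. Let the sample have $n$ sites, with independent potentials of variance $\sigma^2>0$. Let $\Sigma_1$ and $\Sigma_2$ be the self-energy matrices of the leads at the Fermi energy, and put

$$K=H_0+\Sigma_1+\Sigma_2,\qquad \gamma_j=i(\Sigma_j-\Sigma_j^\dagger)\ge0.$$

In units of $e^2/h$, the Landauer conductance is [21]

$$\mathcal C={\rm Tr}\left(\gamma_1R\,\gamma_2R^\dagger\right),\qquad R=(E-K-V)^{-1}. \tag{32}$$

The inverse exists almost surely, since the determinant is a nonzero polynomial in the $V_x$. We take $B=\gamma_2$ in Eq. (30), multiply by $\gamma_1$ and take the trace. We call the resulting approximants $\mathcal C_N$, and now write $f$ for the corresponding trace of Eq. (31) at $\eta=0$.

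We must show that $f(t,1)$ is integrable. As in Wegner's argument [17], we separate the spatial mean of the potential. This is a Gaussian variable of variance $\sigma^2/n$, independent of the remainder $V_\perp$. Setting $A(t)=\gamma_1^{1/2}e^{-it(K+V_\perp)}\gamma_2^{1/2}$, we obtain at $\delta=1$

$$\overline{{\rm Tr}\left[\gamma_1U(t_1)\gamma_2\tilde U(t_2)\right]}=e^{-\sigma^2(t_1-t_2)^2/(2n)}\;\overline{{\rm Tr}\left[A(t_1)A(t_2)^\dagger\right]}. \tag{33}$$

A state $\varphi(t)$ evolving under $K+V_\perp$ loses norm at the rate $\frac d{dt}\|\varphi\|^2=-\langle\varphi|\gamma_1+\gamma_2|\varphi\rangle$. Hence $\int_0^\infty{\rm Tr}(AA^\dagger)\,dt\le{\rm Tr}\,\gamma_2$. The last trace in Eq. (33) is bounded in modulus by the mean of ${\rm Tr}(AA^\dagger)$ at $t_1$ and $t_2$. It follows that

$$\int_0^\infty|f(t,1)|\,dt\le\frac{\sqrt{2\pi n}}{\sigma}\,{\rm Tr}\,\gamma_2.$$

To identify the integral of $f$, restore a small $\eta>0$ in $R$. Then $\int_0^\infty e^{-\eta t}f(t,1)\,dt$ equals the average of Eq. (32). With $\gamma=\gamma_1+\gamma_2+2\eta$, the matrix $Y=\gamma^{1/2}R\gamma^{1/2}$ satisfies $YY^\dagger=i(Y-Y^\dagger)$, so that $\|Y\|\le2$. Thus $\mathcal C\le4n$ for every $V$ and $\eta$. Dominated convergence on both sides gives $\overline{\mathcal C}=\int_0^\infty f(t,1)\,dt$ at $\eta=0$.

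For $\sigma^2T^2\le\sqrt N$ and $N$ large, Eq. (12) now yields

$$\left|\mathcal C_N-\overline{\mathcal C}\right|\le C\,\|\gamma_2\|\,{\rm Tr}\,\gamma_1\,\frac{T^2}{\sqrt N}+\int_T^\infty|f(t,1)|\,dt. \tag{34}$$

Both terms tend to zero when $1\ll T\ll N^{1/4}$.

The function $\mathcal C_N(\Gamma)$ is rational and is real for real $\Gamma$. It vanishes at infinity, and its poles lie in $|\Gamma|\le\|E-K\|$. Let $\Gamma_N$ be a sequence in the convergent range. By the mean value theorem, there are points in $[\Gamma_N,2\Gamma_N]$ at which $\Gamma\partial_\Gamma\mathcal C_N\to0$. If $\overline{\mathcal C}\ne0$, condition (16) holds at these points for large $N$, with $a$ one of the poles.

**Result 4.** *At any broadening $\eta>0$, the expansion (30) converges to the Kubo conductivity of the infinite lattice, with error $O(e^{-cN^{1/3}})$. For any finite sample with leads, and at any disorder strength, it converges at $\eta=0$ to the mean Landauer conductance whenever $N^{3/4}\ll\Gamma_N\ll N$. If that conductance is nonzero, the stationary value of $\mathcal C_N$ closest to $\mathcal C_N(\Gamma_N)$ converges to it as well, complex stationary points being allowed.*

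## V. Conclusion

We have shown that the LDE for an electron in a Gaussian random potential is a convergent method, and that its order measures the length of time over which the averaged dynamics is followed. This accounts for the error in the one-dimensional model, where the averaged propagator decays exponentially. It also explains why the volume plays no part in higher dimensions, since the propagator is controlled by unitarity and the local variance of the potential.

Several questions remain. At weak disorder we have proved convergence of the lattice density of states at almost every energy, not at every energy. Equation (27) reduces the difference entirely to the regularity of $\rho$ itself. Our PMS results select a solution by comparison with a scaled approximant, and we have not proved that this is the solution picked out by positivity in Ref. [8]. In the continuum for $d\ge2$, our estimates apply to the Green operator and not to its ultraviolet-divergent diagonal kernel. For white noise in $d=2,3$, we have not determined whether the smoothing can be removed before the order is increased.

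Finally, Result 4 is not uniform in the limit of zero broadening and infinite sample size. It therefore gives no information on the critical exponent of the Anderson transition. Approaching the transition by this method would require estimates on the decay of the two-particle function (31) at long times.
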